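\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cM{{\mathcal M}}
\newcommand\ZZ{{\mathbb Z}}

\keywords{Matching field, linkage property, Chow covector, lattice points, polynomial method}

\begin{document}

\title{Chow covectors and lattice points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Loho \& Smith that the Chow covectors of a linkage $(n,d)$-matching field induce a bijection from the $(n-d+1)$-subsets of $[n]$ to the lattice points of $(n-d+1)\Delta_{d-1}$, and that this bijection determines the matching field.
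  The bijection is a specialisation of one polynomial identity.
  The matching field is recovered by a closed rule: each matching marks the column maxima of a $(d \times d)$-matrix whose rows are values of the bijection.
  Both parts are proved directly from the linkage axiom.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{matching field} selects a bijection from $\sigma$ to $[d]$ for every $d$-subset $\sigma$ of $[n]$.
It is \emph{coherent} if these bijections are the optimal assignments for a generic weight matrix.
Coherent matching fields obey a local exchange rule, the \emph{linkage axiom}, and we work with all matching fields which obey this rule.
These notions go back to the work of Sturmfels \& Zelevinsky~\cite{SZ} on leading terms of maximal minors.

\subsection{Motivation and Former Work}

A matching field assigns a map $\Omega_\rho \colon \rho \to [d]$, its \emph{Chow covector}, to each $(n-d+1)$-subset $\rho$ of $[n]$.
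The sizes of the fibres of $\Omega_\rho$ form a lattice point $\varphi(\rho)$ of the dilated simplex $(n-d+1)\Delta_{d-1}$.
Sturmfels \& Zelevinsky asked whether $\varphi$ is a bijection and whether it determines the matching field; see Conjectures~6.10 and~6.8~b) in~\cite{SZ}.
Bernstein \& Zelevinsky~\cite{BZ} dealt with the coherent case.
Loho \& Smith gave positive answers for all linkage matching fields in~\cite[Theorems~3.23 and~3.29]{LS}.

\smallskip

Their proof passes through a larger class of objects, the tope fields.
They show that an amalgamation operation on tope fields preserves linkage, iterate it to obtain a compatible maximal tope for each positive degree vector, and intersect neighbouring topes to produce a Chow covector with prescribed degrees.
To recover the matching field, they use induction on $n$ together with an algorithm which sorts the degree vectors into sectors.
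We know of no other proof in this generality; the later account of linkage matching fields by Yao~\cite{Yao} also works with iterated amalgamation.

\subsection{Our Results}

We reprove both statements for all linkage matching fields, without tope fields, amalgamation, compatibility or sectors.

For the bijection, we attach a product of linear forms to each Chow covector.
Proposition~\ref{prop:identity} evaluates the sum of these products, and the result does not depend on the matching field.
Setting one of the two groups of variables to zero gives Theorem~\ref{thm:bijection}.

For the recovery, Theorem~\ref{thm:recovery} replaces the induction and the algorithm by a formula.
The element of $\sigma$ matched to $i$ is the unique $j \in \sigma$ which maximises the $i$th coordinate of $\varphi\bigl(([n] \setminus \sigma) \cup \{j\}\bigr)$.

\smallskip

The two lemmas we use are known.
Lemma~\ref{lem:tree} describes the linkage trees of~\cite[Section~2]{SZ}.
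Lemma~\ref{lem:transversal} is one part of~\cite[Theorem~1]{BZ}, a theorem on which \cite{LS} also relies.
We prove each in a few lines, so that no step of the argument rests on a citation.
The method behind Proposition~\ref{prop:identity} is borrowed from the study of degeneracy loci, as explained in Remark~\ref{rem:origin}.
What we believe to be new is the identity for linkage matching fields, its use for the bijection, and the recovery formula.
We quote~\cite{SZ,BZ} following the accounts in~\cite{LS,GNP} and claim no priority in the coherent case.
The analogous recovery problem for triangulations of a product of two simplices, solved in~\cite[Section~4]{LS} and in~\cite{GNP}, is a separate result which we do not treat.

\subsection{Overview}

Section~\ref{sec:linkage} fixes the notation and derives the linkage trees from the axiom.
Section~\ref{sec:chow} introduces the Chow covectors and then proves Theorems~\ref{thm:bijection} and~\ref{thm:recovery}, independently of each other.

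\section{Linkage matching fields} \label{sec:linkage}

Let $n \geq d \geq 1$.
We take $L = [n]$ as the set of \emph{left nodes} and a disjoint copy $R$ of $[d]$ as the set of \emph{right nodes}.
For $A \subseteq L$ we abbreviate $L \setminus A$, $A \cup \{j\}$ and $A \setminus \{j\}$ by $\bar{A}$, $A + j$ and $A - j$.

\begin{definition}[{\cite{SZ}, \cite[Definition~3.1]{LS}}] \label{def:linkage}
  An \emph{$(n,d)$-matching field} $\cM = (M_\sigma)$ consists of a bijection $M_\sigma \colon \sigma \to R$ for each $d$-subset $\sigma \subseteq L$.
  It is \emph{linkage} if, given a $(d+1)$-subset $\tau \subseteq L$ and $i \in R$, one can find $a \neq b$ in $\tau$ with
  \begin{equation} \label{eq:linkage}
    M_{\tau - a}^{-1}(i') = M_{\tau - b}^{-1}(i') \quad \text{for all } i' \in R \setminus \{i\} \enspace .
  \end{equation}
\end{definition}

From now on, $\cM$ is a linkage $(n,d)$-matching field.
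The axiom enters our proofs only through the next lemma.

\begin{lemma}[Linkage trees~\cite{SZ}] \label{lem:tree}
  For each $(d+1)$-subset $\tau \subseteq L$ there is a tree $T_\tau$ with node set $\tau$, and with edges labelled bijectively by $R$, such that for all distinct $j,s \in \tau$ the value $M_{\tau - s}(j)$ is the label of the first edge on the path from $j$ to~$s$.
\end{lemma}
\begin{proof}
  For each $i \in R$, choose $a,b$ as in~\eqref{eq:linkage} and join them by an edge labelled~$i$.
  This defines a multigraph $T_\tau$ with $d+1$ nodes and $d$ edges.

  Fix $i$, let $a,b$ be the ends of edge $i$, and put $f(s) = M_{\tau - s}^{-1}(i)$ for $s \in \tau$.
  The $d-1$ left nodes occurring in~\eqref{eq:linkage} are those of $\tau - a - b$, so $f(a) = b$ and $f(b) = a$.
  By construction, $f$ takes equal values at the two ends of every other edge.
  Hence edge $i$ lies on no cycle.
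  As this holds for all $i$, the multigraph $T_\tau$ is a tree.
  Moreover, $f$ is constant on either side of edge $i$, so $f(s)$ is the end of edge $i$ farther from $s$.
  This is the claim.
\end{proof}

\section{Chow covectors} \label{sec:chow}

Put $k = n-d+1$.
The set of lattice points of $k\Delta_{d-1}$ is
\[
  \Delta^{\ZZ}(d,k) = \{ v \in \ZZ_{\geq 0}^d \mid v_1 + \dots + v_d = k \} \enspace .
\]

\begin{definition}[{\cite{SZ}, \cite[Definition~3.19]{LS}}] \label{def:chow}
  The \emph{Chow covector} of a $k$-subset $\rho \subseteq L$ is the map
  \[
    \Omega_\rho \colon \rho \to R \ , \qquad \Omega_\rho(j) = M_{\bar{\rho} + j}(j) \enspace .
  \]
  Its \emph{right degree vector} $\varphi(\rho) \in \Delta^{\ZZ}(d,k)$ has the entries $\varphi(\rho)_i = |\Omega_\rho^{-1}(i)|$.
\end{definition}

\subsection{The bijection with lattice points}

We first show that each Chow covector shares an edge with each matching.

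\begin{lemma}[Transversality~\cite{BZ}] \label{lem:transversal}
  For every $k$-subset $\rho$ and every $d$-subset $\sigma$ of $L$ there is a $j \in \rho \cap \sigma$ with $\Omega_\rho(j) = M_\sigma(j)$.
\end{lemma}
\begin{proof}
  We use induction on $|\rho \cap \sigma|$, which is positive as $k + d = n+1$.
  If $\rho \cap \sigma = \{j\}$, then $\sigma = \bar{\rho} + j$ and the claim is the definition of $\Omega_\rho$.

  Otherwise, there is a left node $s \notin \rho \cup \sigma$.
  Put $\tau = \sigma + s$ and let $t$ be a node of $\rho \cap \sigma$ closest to $s$ in $T_\tau$.
  The induction hypothesis for $\tau - t$ gives a $j \in (\rho \cap \sigma) - t$ with $\Omega_\rho(j) = M_{\tau - t}(j)$.
  By the choice of $t$, the node $j$ is not on the path between $s$ and $t$.
  So the paths from $j$ to $s$ and from $j$ to $t$ start with the same edge, and Lemma~\ref{lem:tree} yields $M_{\tau - t}(j) = M_{\tau - s}(j) = M_\sigma(j)$.
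\end{proof}

Take variables $x_j$ for $j \in L$ and $y_i$ for $i \in R$.
We write $x^A = \prod_{j \in A} x_j$ and $y^v = \prod_{i \in R} y_i^{v_i}$, and $[z^k]$ extracts the coefficient of $z^k$ from a formal power series in~$z$.

\begin{proposition} \label{prop:identity}
  The Chow covectors of a linkage $(n,d)$-matching field satisfy
  \begin{equation} \label{eq:identity}
    \sum_{\rho \in \binom{L}{k}} \ \prod_{j \in \rho} \bigl(x_j + y_{\Omega_\rho(j)}\bigr)
    \ = \ [z^k] \, \frac{\prod_{j \in L} (1 + x_j z)}{\prod_{i \in R} (1 - y_i z)} \enspace .
  \end{equation}
\end{proposition}
\begin{proof}
  For any $d$-subset $\sigma \subseteq L$, both sides vanish under the substitution
  \begin{equation} \label{eq:substitution}
    x_j \mapsto -y_{M_\sigma(j)} \quad \text{for all } j \in \sigma \enspace .
  \end{equation}
  Indeed, each product on the left acquires a zero factor by Lemma~\ref{lem:transversal}.
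  On the right, the factors indexed by $\sigma$ cancel the denominator and leave a polynomial in $z$ of degree $n - d < k$.

  Write the difference of the two sides as $\sum_{A \subseteq L} c_A x^A$ with $c_A \in \ZZ[y_1,\dots,y_d]$.
  In the $x$-variables, both sides have degree $k$ and top-degree part $\sum_{|A| = k} x^A$.
  Hence $c_A = 0$ whenever $|A| \geq k$.

  Suppose that the difference is not zero, and choose an inclusion-maximal $A$ with $c_A \neq 0$.
  Then $|A| \leq n-d$, so some $d$-subset $\sigma$ is disjoint from $A$.
  Apply~\eqref{eq:substitution} for this $\sigma$.
  The term $c_A x^A$ is unchanged.
  Any other term $c_B x^B$ can contribute to the coefficient of $x^A$ only if $B \supsetneq A$, and then $c_B = 0$.
  So the difference does not vanish under~\eqref{eq:substitution}, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.23]{LS}}] \label{thm:bijection}
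  For every linkage $(n,d)$-matching field, the map $\varphi \colon \binom{L}{k} \to \Delta^{\ZZ}(d,k)$ is a bijection.
\end{theorem}
\begin{proof}
  Setting all $x_j$ to zero in~\eqref{eq:identity} gives
  \[
    \sum_{\rho \in \binom{L}{k}} y^{\varphi(\rho)}
    \ = \ [z^k] \prod_{i \in R} \frac{1}{1 - y_i z}
    \ = \sum_{v \in \Delta^{\ZZ}(d,k)} y^v \enspace .
  \]
  Thus each lattice point $v$ equals $\varphi(\rho)$ for exactly one $\rho$.
\end{proof}

\begin{remark} \label{rem:origin}
  The right side of~\eqref{eq:identity} is the Giambelli--Thom--Porteous class of the variety of $(n \times d)$-matrices of rank less than $d$.
  For a coherent matching field, the left side computes this class from a Gr\"obner degeneration, in the manner of Knutson \& Miller~\cite{KM}.
  A general linkage matching field need not come from a term order, so we identify the class by its zeros instead.
  This idea is the method of restriction equations, see Feh\'er \& Rim\'anyi~\cite[Section~6]{FR}.
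  The use of a maximal monomial is familiar from the Combinatorial Nullstellensatz~\cite{Alon}.
\end{remark}

\subsection{Recovering the matching field}

For a $d$-subset $\sigma$, consider the $(d \times d)$-matrix with the rows $\varphi(\bar{\sigma} + j)$ for $j \in \sigma$.
The next theorem says that $M_\sigma$ marks the maximum of each column.
It is an explicit form of~\cite[Theorem~3.29]{LS}.

\begin{theorem} \label{thm:recovery}
  Let $\sigma \subseteq L$ be a $d$-subset and let $M_\sigma(j) = i$.
  Then
  \[
    \varphi(\bar{\sigma} + j)_i \ > \ \varphi(\bar{\sigma} + j')_i \quad \text{for all } j' \in \sigma - j \enspace .
  \]
  In particular, two linkage $(n,d)$-matching fields with the same map $\varphi$ are equal.
\end{theorem}
\begin{proof}
  Put $\rho = \bar{\sigma} + j$ and $\rho' = \bar{\sigma} + j'$.
  We have $\Omega_\rho(j) = M_\sigma(j) = i$ and $j \notin \rho'$, so it suffices to show $\Omega_{\rho'}^{-1}(i) \subseteq \Omega_\rho^{-1}(i)$.

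  Let $\Omega_{\rho'}(s) = i$.
  Since $\Omega_{\rho'}(j') = M_\sigma(j') \neq i$, the node $s$ lies in $\bar{\sigma}$.
  With $\tau = \sigma + s$ we have $M_{\tau - j'}(s) = i$ and $M_{\tau - s}(j) = i$.
  By Lemma~\ref{lem:tree}, both $s$ and $j$ are ends of edge $i$ of $T_\tau$.
  This edge is therefore the path from $s$ to $j$, and the same lemma gives $\Omega_\rho(s) = M_{\tau - j}(s) = i$.
\end{proof}

\begin{example}
  We write a matching as the word $M_\sigma^{-1}(1) \cdots M_\sigma^{-1}(d)$.
  The linkage $(5,3)$-matching field from~\cite[Section~3.5]{LS} consists of
  \[
    321,\ 142,\ 521,\ 341,\ 351,\ 541,\ 342,\ 523,\ 542,\ 543 \enspace .
  \]
  Its right degree vectors run through the ten lattice points of $3\Delta_2$:
  \[
  \begin{array}{c|cccccccccc}
    \bar{\rho}    & 12  & 13  & 14  & 15  & 23  & 24  & 25  & 34  & 35  & 45  \\ \hline
    \varphi(\rho) & 210 & 030 & 201 & 120 & 111 & 300 & 012 & 102 & 021 & 003
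  \end{array}
  \]
  For $\sigma = \{1,2,4\}$, the rows for $j = 1,2,4$ are the entries at $\bar{\rho} = 24, 14, 12$:
  \[
  \begin{array}{c|ccc}
          & i = 1      & i = 2      & i = 3      \\ \hline
    j = 1 & \mathbf{3} & 0          & 0          \\
    j = 2 & 2          & 0          & \mathbf{1} \\
    j = 4 & 2          & \mathbf{1} & 0
  \end{array}
  \]
  The column maxima return the matching $142$.
\end{example}

\end{document}
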